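\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathbb F}
\newcommand{\tX}{\tilde X}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\od}{\overline{\boldsymbol\delta}{}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\img}{img}

\begin{document}
\title{The support of the configuration which refines\\ the Novikov--Betti numbers of a closed 1-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burghelea attaches to a closed 1-form $\omega$ a configuration $\bd^\omega_r$ of real numbers. His main theorem states that its total multiplicity is the Novikov--Betti number and that its points are differences of critical values. We determine the exact range of these two statements for Morse forms and simplicial cocycles. The first fails for every period group of rank at least two, and is restored by completing the configuration. For the completed configuration we prove the second in rank two, and show that in characteristic zero it fails for every period group of rank at least three. In all ranks, a point of multiplicity $m$ is an average of $m$ differences of critical values, and this is optimal. In rank three the behavior of a typical form in a cohomology class is governed by a Diophantine threshold, which we locate up to a logarithmic factor.
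\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $\kappa$. Let $\omega$ be a tame topological closed 1-form (TC1-form) on a connected compact ANR $X$. Denote its cohomology class by $\xi$ and its group of periods by $\Gamma\subset\R$. The rank $k$ of $\Gamma$ is the degree of irrationality. In \cite{B1} Burghelea defines configurations $\bd^\omega_r$ and $\bg^\omega_r$, and his Theorem 1.1 makes the following assertions about $\bd^\omega_r$.
\begin{enumerate}
\item[(A)] Its total multiplicity is the Novikov--Betti number $\beta^N_r(X;\xi)$.
\item[(B)] Its support lies in the set $CR(\omega)$ of differences of critical values of a lift of $\omega$.
\item[(C)] Together with $\bg^\omega_r$, $\bg^\omega_{r-1}$ and a correction term, it gives the number $c_r(\omega)$ of zeros of index $r$ of a Morse form.
\end{enumerate}
The case $k\le1$ goes back to \cite{BH}. The correction term has recently been shown to vanish \cite{B3}.

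It turns out that (A) is false as soon as $k\ge2$. Certain suprema need not be attained, and $\bd^\omega_r$ records only those which are. Recording all of them gives a configuration $\od^\omega_r$, defined in Section \ref{S3}. Its points are the numbers which Usher \cite{U} calls gaps, and whose stability he proves. For $\od^\omega_r$ assertion (A) is easy. The difficulty moves to (B): its points are suprema of subsets of $CR(\omega)$, a dense set, so a priori they could be arbitrary. This paper determines where they lie.

We work with forms \emph{of finite type} (Section \ref{S2}). They include all Morse forms on closed manifolds and all simplicial 1-cocycles on finite complexes.

\begin{theorem}\label{T1}
Let $\omega$ be of finite type, with degree of irrationality $k$.
\begin{enumerate}
\item One has $\bd^\omega_r\le\od^\omega_r$ and $\sum_t\od^\omega_r(t)=\beta^N_r(X;\xi)$. The two configurations coincide if $k\le1$. Whenever they coincide, $H_r(\tX)/\mathrm{Tor}$ is a free $\kappa[\Gamma]$-module, where $\tX$ is the $\Gamma$-covering of $X$.
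\item If $\od^\omega_r(t)=m>0$, then $mt$ is a sum of $m$ elements of $CR(\omega)$. In particular every simple point belongs to $CR(\omega)$.
\item If $k\le2$, then $\supp\od^\omega_r\subset CR(\omega)$.
\item If $\omega$ is a Morse form, then
\[
c_r(\omega)=\sum_t\od^\omega_r(t)+\sum_{t>0}\bg^\omega_r(t)+\sum_{t>0}\bg^\omega_{r-1}(t).
\]
\end{enumerate}
\end{theorem}

The restrictions $k\le1$ and $k\le2$, and the factor $m$, cannot be improved.

\begin{theorem}\label{T2}
Let $\Gamma\subset\R$ be any finitely generated subgroup, of rank $k$.
\begin{enumerate}
\item If $k\ge2$, some tame simplicial cocycle on a finite graph has period group $\Gamma$ and satisfies $\sum_t\bd^\omega_1(t)<\beta^N_1(X;\xi)$. If $k\ge3$, this inequality holds for every Morse form with period group $\Gamma$ on a closed orientable surface.
\item If $k\ge3$ and $\operatorname{char}\kappa=0$, some simplicial cocycle on a finite 2-complex has period group $\Gamma$ and satisfies $\supp\od^\omega_2\not\subset CR(\omega)+\Q\Gamma$.
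\item For every $\kappa$ and every $m\ge2$ there is a cocycle $\omega$ on a wedge of $m+1$ circles with the following properties. The set $CR(\omega)$ is its period group, of rank $m+1$. The configuration $\od^\omega_1$ is a single point of multiplicity $m$, whose order in $\R/CR(\omega)$ is exactly $m$.
\end{enumerate}
\end{theorem}

For $k\ge3$ one may ask whether the failure of (B) is exceptional. The answer depends on the arithmetic of the periods. Rescale so that $\Gamma=\Z\oplus\Z\theta_1\oplus\dots\oplus\Z\theta_{k-1}$. Write $\|\cdot\|$ for the distance, in the sup norm, to the nearest integer vector.

\begin{theorem}\label{T3}
Let $k\ge3$.
\begin{enumerate}
\item Suppose $\liminf_{q\to\infty}q\|q\theta\|=0$. Then, on every finite complex and in every class with period group $\Gamma$, almost every simplicial cocycle satisfies $\supp\od^\omega_r\subset CR(\omega)+\Q\Gamma$. For a residual set of $\theta$, independent of the complex, the term $\Q\Gamma$ can be omitted.
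\item Suppose $\operatorname{char}\kappa=0$ and $q\|q(\theta_1,\theta_2)\|\ge c(\log q)^{1+\epsilon}$ for some $c,\epsilon>0$ and all $q\geq1$. Then the conclusion of Theorem \ref{T2}, Item 2, holds for almost every cocycle in a nonempty open subset of the cohomology class.
\end{enumerate}
\end{theorem}

By the Borel--Cantelli lemma, almost every $\theta$ satisfies the Diophantine hypothesis of Item 2. For $k=3$ the two hypotheses are complementary up to the logarithm.

The following remarks place these results among earlier work.

1. The step of \cite{B1} which fails is in the proof of Proposition 4.4, Item 2 (arXiv version), where a decreasing family of subspaces is taken to be left continuous. By Theorem \ref{T2}, Item 1, and Theorem \ref{T1}, Item 4, assertion (C) also needs $\od$ in place of $\bd$, already on surfaces. Item 4 itself is essentially the normal form of Usher and Zhang \cite{UZ}, and is included to complete the statement.

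2. Section \ref{S4} adapts Siegel's lemma and Minkowski's second theorem. The case $k=2$ then rests on the theorem of Kesten \cite{Ke} and Oren \cite{O} on bounded remainders. The examples on wedges of circles use the fully subtractive algorithm, which computes a related threshold in circle percolation \cite{MN} and for discrete planes \cite{BJJP}. The two-dimensional examples combine Kasteleyn's signs \cite{Ka}, holes of even charge as in \cite{C}, and Laczkovich's passage from discrepancy to matchings \cite{L}. A similar contrast between measure and category is known for cut-and-project sets \cite{HKW}.

3. Two points are left open. We do not know whether every tame form in the sense of \cite{B1} is of finite type. In positive characteristic we obtain the failure of (B) for one period group of each rank $k\ge3$, not for all of them.

\section{Closed one forms of finite type}\label{S2}

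\subsection{Notation}

Homology has coefficients in $\kappa$. A TC1-form is given by a \emph{lift}, that is, a continuous map $f:\tX\to\R$ with $f(gx)=f(x)+g$ for $g\in\Gamma$. Put $\tX_a=\{f\le a\}$ and $\tX^b=\{f\ge b\}$, and define $\tX_{<a}$, $\tX^{>b}$ by strict inequalities. A number $a$ is \emph{critical} if $H_*(\tX_a,\tX_{<a})\oplus H_*(\tX^a,\tX^{>a})\ne0$. The set $CR(f)$ of critical values is $\Gamma$-invariant, and $CR(\omega)=CR(f)-CR(f)$.

Fix $r$. Let $\I_a,\I_{<a},\I^b,\I^{>b}$ be the images in $H_r(\tX)$ of the homology of these four sets. Put $\F(a,b)=\I_a\cap\I^b$ and $\mathbb T(a,b)=\ker(H_r(\tX_a)\to H_r(\tX_b))$. The definitions of \cite{B1} are
\[
\hat\delta(a,b)=\frac{\F(a,b)}{\I_{<a}\cap\I^b+\I_a\cap\I^{>b}},\qquad
\hat\gamma(a,b)=\frac{\mathbb T(a,b)}{\img\mathbb T(<a,b)+\mathbb T(a,<b)},
\]
\[
\bd^\omega_r(t)=\sum_{a\in\R/\Gamma}\dim\hat\delta(a,a+t),\qquad
\bg^\omega_r(t)=\sum_{a\in\R/\Gamma}\dim\hat\gamma(a,a+t).
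\]

The ring $\Lambda=\kappa[\Gamma]$ consists of the finite sums $p=\sum p_gT^g$. It is a Noetherian unique factorization domain; let $K$ be its field of fractions. Denote by $\deg p$ and $\ord p$ the largest and the smallest exponent of $p$, and put $w(p)=\deg p-\ord p\in\Gamma$. These functions are additive on products and extend to $K$. Expansion in a geometric series shows that
\begin{equation}\label{dense}
\text{for all $c\in K$ and $x\in\R$ there is $p\in\Lambda$ with $\deg(c-p)\le x$.}
\end{equation}
The same holds with the condition $\ord(c-p)\ge x$.

Put $V=H_r(\tX)\otimes_\Lambda K$, so that $\dim_KV=\beta^N_r(X;\xi)$. Let $H=H_r(\tX)/\mathrm{Tor}$ be the image of $H_r(\tX)$ in $V$. It is a finitely generated $\Lambda$-module.

\subsection{Finite models}

\begin{definition}
A \emph{finite model} of $f$ consists of:
\begin{enumerate}
\item a complex $C$ of free $\Lambda$-modules with a finite basis $(e_i)$ and real numbers $\lev e_i$, such that $\partial$ does not increase the level $\lev\sum p_ie_i=\max(\deg p_i+\lev e_i)$;
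\item a $\Lambda$-linear chain map from $C$ to the singular complex $S(\tX)$ which, for every $a$, maps $C_a=\{\lev\le a\}$ quasi-isomorphically to $S(\tX_a)$.
\end{enumerate}
The form $\omega$ is \emph{of finite type} if the lifts of both $\omega$ and $-\omega$ have finite models.
\end{definition}

Any basis in which the level is given by such a maximum is called \emph{orthogonal}.

\begin{proposition}
Simplicial cocycles on finite complexes and Morse forms on closed manifolds are of finite type.
\end{proposition}

\begin{proof}
For a cocycle take simplicial chains. Indeed $\tX_a$ retracts by deformation onto the subcomplex spanned by its vertices.

For a Morse form, note first that $S(\tX)$ also has an orthogonal basis, the level being the maximum of $f$ on the support. A model map is therefore a filtered homotopy equivalence: one builds a filtered contraction of its cone on basis elements, by induction on the degree. Consequently the cone of a filtered map between two such complexes with finite models has a finite model. It is thus enough to find finite models for the relative complexes of consecutive skeleta of a triangulation.

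Take a smooth triangulation for which the zeros lie in the interiors of distinct top-dimensional simplices. Let $h$ be a small function supported away from the zeros. Then $\omega+dh$ is diffeomorphic to $\omega$, by the flow of vector fields $v_s$ with $(\omega+s\,dh)(v_s)=-h$. Taking $h$ generic, we may assume that $f$ is a stratified Morse function on each closed simplex $\sigma$.

By Morse theory on a manifold with corners \cite{GM}, the pairs $(\sigma_a,(\partial\sigma)_a)$ are good. Their homology is finite dimensional and is constant on the intervals $[c,c')$ cut out by the finitely many critical values. So $S(\sigma,\partial\sigma)$ has a finite model over $\kappa$. Tensor with $\Lambda$, sum over the simplices of $X$ of a given dimension, and use excision.
\end{proof}

\begin{proposition}\label{Pul}
Let $\omega$ be of finite type.
\begin{enumerate}
\item There are functions $u,l:V\setminus0\to CR(f)$ and bases $(z_i)$, $(z'_i)$ of $V$ such that
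\begin{equation}\label{ul}
u\Big(\sum c_iz_i\Big)=\max_i(\deg c_i+u(z_i)),\quad
l\Big(\sum c_iz'_i\Big)=\min_i(\ord c_i+l(z'_i)).
\end{equation}
With $u(0)=-\infty$ and $l(0)=\infty$, the space $\I_a$ is the preimage of $\{u\le a\}$ and $\I^b$ is the preimage of $\{l\ge b\}$.
\item $\sum_{a\in\R/\Gamma}\dim H_r(\tX_a,\tX_{<a})=\beta^N_r(X;\xi)+\sum_t\bg^\omega_r(t)+\sum_t\bg^\omega_{r-1}(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend the level to $C'=C\otimes K$. Apply Gaussian elimination to $\partial$, always with a pivot which lowers the level least. This preserves orthogonality. As in \cite{UZ}, it yields an orthogonal basis of $C'$ made of cycles $z_i$ and of pairs $y_j$, $x_j=\partial y_j$.

By \eqref{dense}, $C_b/C_a=C'_b/C'_a$ for $a<b$, and likewise for strict sublevels. So the relative homology of sublevel sets can be computed in $C'$. In particular $H_*(\tX_a,\tX_{<a})$ has as a basis the translates of level $a$ of the $z_i$, and of those $x_j,y_j$ for which $\lev y_j>\lev x_j$.

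Item 1. Let $u(v)$ be the least level of a cycle of $C'$ representing $v$. The classes of the $z_i$ of degree $r$ satisfy \eqref{ul}, and their levels are critical. Suppose that $z\in C$ is a cycle and $\lev(z-\partial y)\le a$ with $y\in C'$. By \eqref{dense} one can take $y\in C$. This gives the description of $\I_a$. The model of $-f$ gives $l$ in the same way.

Item 2. By the exact sequences of the pairs, $\hat\gamma(a,b)$ is the image of $H_{r+1}(\tX_b,\tX_a)$ in $H_r(\tX_a,\tX_{<a})$, modulo the image of $H_{r+1}(\tX_{<b},\tX_a)$. Hence $\bg^\omega_r(t)$ counts the $x_j$ of degree $r$ with $\lev y_j-\lev x_j=t$. The formula follows.
\end{proof}

\section{The configurations $\bd^\omega_r$ and $\od^\omega_r$}\label{S3}

Let $W_t\subset V$ be the $K$-span of the images of all the spaces $\F(a,a+t)$, $a\in\R$. It decreases with $t$. Put $W_{t+}=\bigcup_{s>t}W_s$ and $W_{t-}=\bigcap_{s<t}W_s$, and define
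\[
\boxed{\od^\omega_r(t):=\dim_KW_{t-}/W_{t+}.}
\]
If $\omega$ is of finite type, put $\gap v=l(v)-u(v)$. Then $W_t$ is spanned by the $v\in H\setminus0$ with $\gap v\ge t$. Note that $\gap(pv)=\gap v-w(p)$.

\begin{proposition}\label{Pdelta}
$\bd^\omega_r(t)=\dim_KW_t/W_{t+}$.
\end{proposition}

\begin{proof}
The $\Lambda$-module $\bigoplus_{a\in\R}\F(a,a+t)$ maps onto $\bigoplus_a\hat\delta(a,a+t)$, which is free of rank $\bd^\omega_r(t)$. By summation it also maps onto
\[
\sum_{b-a\ge t}\F(a,b)\Big/\sum_{b-a>t}\F(a,b),
\]
which has rank $\dim W_t/W_{t+}$. The first kernel is clearly contained in the second.

Let $(x_a)$ lie in the second kernel. Then each $x_a$ is a sum of elements of spaces $\F(a',b')$ with $b'-a'\ge t$ and $(a',b')\ne(a,a+t)$. For each of them $a'<a$ or $b'>a+t$. So $x_a=y+z$ with $y\in\I_{<a}$ and $z\in\I^{>a+t}$. It follows that $y=x_a-z\in\I^{a+t}$ and $z=x_a-y\in\I_a$. Thus $x_a$ vanishes in $\hat\delta(a,a+t)$, and the kernels agree.
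\end{proof}

\begin{obs}\label{Odiv}
Let $p\in\Lambda$ with $w(p)>0$, and let $x\in\R$. Every $T^g$ is congruent modulo $p$ to a combination of monomials $T^{g'}$ with $g'\in[x,x+w(p))$. When $g$ stays in a bounded interval, the differences $g'-g$ stay in a finite set.
\end{obs}

Indeed, one lowers an exponent which is too large by means of the top term of $p$, and raises one which is too small by means of the bottom term. Each step moves the exponent by at least a fixed amount and by at most $w(p)$.

\begin{proposition}\label{Pfree}
If $\omega$ is of finite type and $\bd^\omega_r=\od^\omega_r$, then $H$ is free.
\end{proposition}

\begin{proof}
By Proposition \ref{Pdelta}, $W_{t-}=W_t$ for all $t$. So $V$ has a basis $(h_i)$ contained in $H$ such that each $W_t$ is spanned by the $h_i$ with $\gap h_i\ge t$.

Suppose that the $h_i$ do not generate $H$. Then $H$ contains an element $h=p^{-1}\sum c_ih_i$, with $p$ prime and $c_i\in\Lambda$ not all divisible by $p$. By Observation \ref{Odiv} we may assume that
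\[
\supp c_i\subset[\ord p-u(h_i),\ \deg p-u(h_i)).
\]
Let $t$ be the least $\gap h_i$ with $c_i\ne0$. Then $u(h)<0$ and $l(h)\ge t$, so $h\in W_{t+}$. This contradicts the choice of the basis.
\end{proof}

\section{The support of $\od^\omega_r$}\label{S4}

\subsection{Lattices}

A \emph{lattice} is a quadruple $(V,H,u,l)$ of the following kind: $V$ is a $K$-vector space of finite dimension $m\ge1$, $H$ is a finitely generated $\Lambda$-submodule which spans $V$, and $u,l$ have the form \eqref{ul} in suitable bases.

By Gaussian elimination, every subspace has a $u$-orthogonal basis which extends to one of $V$, and similarly for $l$. So nonzero subquotients of a lattice are lattices. On a quotient, $u$ is the minimum and $l$ the maximum over the representatives, and both are attained.

Assume $\Gamma\ne0$. For large $g\in\Gamma$ the vectors $T^gz_i+T^{-g}z'_i$ form a basis which is orthogonal for both $u$ and $l$. Divide them by a suitable element of $\Lambda$. This gives a basis $(e_i)$, orthogonal for both functions, with $H\subset\bigoplus\Lambda e_i$. Put $u_i=u(e_i)$ and $l_i=l(e_i)$. By a further division the differences $l_i-u_i$ can be made as large as we wish.

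Let $\Delta\in\Lambda$ be the greatest common divisor of the determinants, in this basis, of the $m$-tuples of elements of $H$. Put
\[
D=\sum_{i=1}^m(l_i-u_i)-w(\Delta).
\]
Let $h_1,\dots,h_m\in H$ be independent. Their determinant has $\deg\le\sum u(h_i)-\sum u_i$ and $\ord\ge\sum l(h_i)-\sum l_i$, and it is a nonzero multiple of $\Delta$. Therefore
\begin{equation}\label{had}
\gap h_1+\dots+\gap h_m\le D.
\end{equation}
In particular $\gap$ is bounded above on $H\setminus0$: complete a given vector by members of a fixed basis of $V$ contained in $H$.

\subsection{A counting inequality}

In this subsection $k\ge2$, $d=k-1$ and $\Gamma=\Z\oplus\Z\theta_1\oplus\dots\oplus\Z\theta_d$. The \emph{position} of $g=n_0+n\cdot\theta$ is the vector $n\in\Z^d$. Let $B_N=\{0,\dots,N-1\}^d$. For $w>0$ one has
\[
\#\big((\Z+x)\cap[0,w)\big)=w-\{x\}+\{x-w\}.
\]
If $w\in\Gamma$, the fractional parts telescope when summed over $x=n\cdot\theta$. Hence
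\begin{equation}\label{tel}
\#\{g\in\Gamma\cap[0,w)\text{ with position in a given cube of side }N\}=wN^d+O(N^{d-1}).
\end{equation}

\begin{proposition}\label{Pcount}
Suppose that all nonzero elements of $H$ have gap at most $t$. Choose $(e_i)$ as above with $l_i-u_i>t$. Define open intervals $J_i=(t-l_i,-u_i)$ and a step function on $\R/\Z$,
\[
\chi(x)=\sum_{i=1}^m\#\big((\Z+x)\cap J_i\big)-w(\Delta).
\]
Then there is a constant $C$ such that
\begin{equation}\label{key}
\sum_{n\in B_N}\chi(s+n\cdot\theta)\le CN^{d-1}\qquad\text{for all }s\in\R,\ N\ge1.
\end{equation}
In particular $\int_0^1\chi=D-mt\le0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $H'=\bigcap_pH_{(p)}\subset V$, where $p$ runs over the prime elements of $\Lambda$ and the subscript denotes localization. We claim that every nonzero $v\in H'$ has gap at most $t$.

The ideal $\mathfrak a=\{q\in\Lambda:qv\in H\}$ lies in no prime of height one, so $\dim\Lambda/\mathfrak a\le k-2$. The monomials with exponents in a ball of radius $N$ in $\Gamma\simeq\Z^k$ therefore span a space of dimension $O(N^{k-2})$ in $\Lambda/\mathfrak a$. On the other hand, for fixed $\epsilon>0$, some real interval of length $\epsilon$ contains at least $cN^{k-1}$ of these exponents, with $c>0$. So $\mathfrak a$ contains some $q\ne0$ with $w(q)\le\epsilon$. Then $\gap v=\gap(qv)+w(q)\le t+\epsilon$, which proves the claim.

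\emph{Step 2.} We construct modules $\bigoplus\Lambda e_i=H_0\supset H_1\supset\dots\supset H_\nu\supset H$, primes $p_j$, and $K$-linear forms $\psi_j$ on $V$, such that
\[
\psi_j(H_{j-1})\subset\Lambda,\qquad H_j=H_{j-1}\cap\psi_j^{-1}(p_j\Lambda),\qquad H_\nu\subset H',\qquad\sum_jw(p_j)=w(\Delta).
\]
Suppose $(H_{j-1})_{(p)}\ne H_{(p)}$ for some prime $p$. By the theory of elementary divisors over the discrete valuation ring $\Lambda_{(p)}$, there is a surjective form $(H_{j-1})_{(p)}\to\Lambda_{(p)}$ which maps $H$ into $p\Lambda_{(p)}$. Clear denominators prime to $p$ to obtain $\psi_j$, and put $p_j=p$.

This lowers the length of $(H_{j-1}/H)_{(p)}$ by one and does not change the localizations at the other prime elements. The length of $(H_0/H)_{(p)}$ is the exponent of $p$ in $\Delta$. So the process stops, with $H_\nu\subset H'$ and with $\prod p_j=\Delta$ up to a unit.

\emph{Step 3.} We may take $s\in[0,1]$. Let $E$ be the $\kappa$-space of the vectors $\sum q_ie_i$ such that the exponents of $q_i\in\Lambda$ lie in $J_i-s$ and have positions in $B_N$. The left side of \eqref{key} is $\dim E-w(\Delta)N^d$. A nonzero $v\in E$ has $u(v)<-s$ and $l(v)>t-s$. Hence $E\cap H_\nu=0$ by Step 1.

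Let $v\in E\cap H_{j-1}$. Write $\psi_j=\psi'_j/q$, where $q$ and the coefficients of $\psi'_j$ belong to $\Lambda$. Newton polytopes add under multiplication. So the exponents of $\psi_j(v)\in\Lambda$ lie in a bounded real interval, and their positions lie within bounded distance of $B_N$. The bounds do not depend on $s$, $N$ or $v$. By Observation \ref{Odiv} and \eqref{tel}, the residues of these elements modulo $p_j$ span a space of dimension at most $w(p_j)N^d+O(N^{d-1})$. This space is isomorphic to $(E\cap H_{j-1})/(E\cap H_j)$. Summing over $j$ gives \eqref{key}. Integrating in $s$ and letting $N\to\infty$ gives the last assertion.
\end{proof}

\begin{proposition}\label{Pquot}
Let $\omega$ be of finite type and $\od^\omega_r(t)=m>0$. Then the subquotient lattice on $W_{t-}/W_{t+}$ satisfies the hypothesis of Proposition \ref{Pcount}. For this lattice $u_i,l_i\in CR(f)$, and
\begin{equation}\label{mink}
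mt=\sum_{i=1}^m(l_i-u_i)-w(\Delta),\qquad\int_0^1\chi=0.
\end{equation}
\end{proposition}

\begin{proof}
Choose a basis $(h_i)$ of $W_{t+}$ in $H$ with all gaps larger than $t$. Suppose that $v\in H\cap W_{t-}$ has a nonzero image $\bar v$ with $\gap\bar v>t$. Choose $t'>t$ which exceeds none of $\gap\bar v$, $\gap h_i$. Put $a=u(\bar v)$ and $b=a+t'$. There are $c_i^\pm\in K$ with
\[
u\Big(v+\sum c_i^+h_i\Big)\le a,\qquad l\Big(v+\sum c_i^-h_i\Big)\ge b.
\]
By \eqref{dense} we may take $c_i^\pm\in\Lambda$. Let $c_i$ be the sum of the terms of $c_i^+$ with exponent above $a-u(h_i)$ and of the terms of $c_i^-$ with exponent below $b-l(h_i)$. Since $b-l(h_i)\le a-u(h_i)$, we get
\[
\deg(c_i-c_i^+)\le a-u(h_i),\qquad\ord(c_i-c_i^-)\ge b-l(h_i).
\]
So $v+\sum c_ih_i\in H$ has gap at least $t'$ and lies in $W_{t+}$. This contradicts $\bar v\ne0$.

Proposition \ref{Pcount} now gives $D\le mt$. For $s<t$ close to $t$ one has $W_s=W_{t-}$, so the subquotient contains $m$ independent lattice vectors of gap at least $s$. By \eqref{had}, $mt\le D$. Finally, the values of $u$ and $l$ on the subquotient are among their values on $V$.
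\end{proof}

\subsection{Derivation of Theorem \ref{T1} and of Theorem \ref{T3}, Item 1}

\begin{proof}[Proof of Theorem \ref{T1}]
One has $W_t=V$ for $t$ very negative. For $t$ large $W_t=0$: this follows from \eqref{had} if $k\ge1$, and from the finiteness of the set of gaps if $k=0$. So $\od^\omega_r$ has total multiplicity $\dim V$.

If $k\le1$, the gaps lie in finitely many cosets of a discrete group, so $W_{t-}=W_t$. In this case every point of the support is the gap of a vector and belongs to $CR(\omega)$. Together with Propositions \ref{Pdelta} and \ref{Pfree}, this proves Item 1, and also Items 2 and 3 for $k\le1$.

For $k\ge2$, Item 2 is \eqref{mink}, because $w(\Delta)\in\Gamma$. Item 4 follows from Proposition \ref{Pul}, Item 2, whose left side is $c_r(\omega)$ by classical Morse theory.

It remains to prove Item 3 for $k=2$. Here \eqref{key} says that the sums $S_N(s)=\sum_{0\le n<N}\chi(s+n\theta)$ are bounded above. The bounded function $F=\sup_{N\ge0}S_N$ satisfies $F(s)\ge\chi(s)+F(s+\theta)$. Since $\int\chi=0$, equality holds almost everywhere. So the $S_N$ are uniformly bounded on both sides, away from their discontinuities.

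It follows that the jumps of $\chi$ along any orbit $x+\Z\theta$ add up to zero. This is the theorem of Kesten and Oren; we recall the argument of \cite{FKS}. Cut the circle along the orbits of the endpoints of the $J_i$. The rotation becomes a minimal homeomorphism of a Cantor set, on which $\chi$ is continuous. By the Gottschalk--Hedlund theorem, $\chi=G-G(\cdot+\theta)$ with $G$ continuous on this set. As $G$ is a uniform limit of step functions, its jump at $x+n\theta$ tends to zero when $|n|\to\infty$. So the sum of the jumps of $\chi$ telescopes to zero.

Left endpoints of the $J_i$ contribute $+1$ to the jumps and right endpoints contribute $-1$. Hence $t-l_1\in-u_i+\Gamma$ for some $i$, and $t\in CR(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, Item 1]
Keep the notation of Proposition \ref{Pquot}, and write $e(x)=e^{2\pi ix}$. The left side of \eqref{key} has mean zero, so its $L^1$-norm is at most $2CN^{d-1}$. Its $q$-th Fourier coefficient is $\hat\chi(q)\sum_{n\in B_N}e(qn\cdot\theta)$. For $N=\lceil(10d\|q\theta\|)^{-1}\rceil$ the last sum has modulus at least $N^d/2$. Thus $|\hat\chi(q)|\le4C/N$, that is,
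\begin{equation}\label{four}
\Big|\sum_{i=1}^me(q(l_i-t))-\sum_{i=1}^me(qu_i)\Big|\le C'q\|q\theta\|\qquad(q\ge1).
\end{equation}

Fix a sequence $q_n\to\infty$ with $q_n\|q_n\theta\|\to0$. Then $q_ng\to0$ modulo $1$ for each $g\in\Gamma$. Choose one lift of each vertex $v$ of $X$. The values $f(v)$ are free real parameters, and $l_i\in f(v_i)+\Gamma$, $u_i\in f(v'_i)+\Gamma$ for some vertices $v_i,v'_i$.

By Weyl's metric theorem \cite{KN}, for almost every $f$ the sequence $(q_nf(v))_v$ is equidistributed in the torus. Pass to a subsequence converging to a point $(x_v)$ such that $1$ and the $x_v$ are rationally independent. Assume also that $q_nt\to\tau$ modulo $1$. Apply \eqref{four} to $q_n,2q_n,\dots,mq_n$. In the limit the multisets $\{e(x_{v_i}-\tau)\}$ and $\{e(x_{v'_i})\}$ have the same first $m$ power sums, so they coincide. After renumbering the $u_i$,
\begin{equation}\label{tau}
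x_{v_i}-x_{v'_i}\equiv\tau\pmod1\qquad\text{for all }i.
\end{equation}
By independence, the formal differences $v_i-v'_i$ are all equal, hence equal to their average. So all the $l_i-u_i$ lie in one coset $c+\Gamma\subset CR(\omega)$, which does not depend on the sequence used. By \eqref{mink}, $t=c+g/m$ for some $g\in\Gamma$. This is the first assertion.

Suppose now that for every proper subgroup $A\subset\Z^k$ there is such a sequence with $(q_n,p_n)\notin A$, where $p_n$ is the integer vector nearest to $q_n\theta$. This is a residual condition on $\theta$: there are countably many $A$, and for each of them the points $p/q$ with $(q,p)\notin A$ are dense. For almost every $f$ the argument above applies to all these sequences at once.

Write $g=a_0+a\cdot\theta$. If $g\notin m\Gamma$, then $A=\{(q,p):a_0q+a\cdot p\in m\Z\}$ is proper. Along a sequence outside $A$, the numbers $q_ng/m$ stay away from $\Z$. But \eqref{tau} gives $q_n(t-c)\to0$ modulo $1$ along a subsequence. Hence $g\in m\Gamma$ and $t\in CR(\omega)$.
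\end{proof}

\section{Examples}\label{S5}

\subsection{Graphs and surfaces}

Let $X$ be a wedge of $n$ circles with periods $a_1,\dots,a_n>0$. The graph $\tX$ has vertex set $\Gamma$ and edges from $g$ to $g+a_i$; let $f$ be linear on the edges. After subdivision this is a simplicial cocycle which vanishes on no edge, so it is tame in the sense of \cite{B1}. For $r=1$,
\[
H=\Big\{(p_i)\in\Lambda^n:\sum p_i(T^{a_i}-1)=0\Big\}
\]
has rank $n-1$. The functions $u$ and $l$ are the maximum and the minimum of $f$ on the support of a cycle. For $n\ge2$ one has $CR(\omega)=\Gamma$.

\begin{proof}[Proof of Theorem \ref{T2}, Item 1]
Let $k=2$, and rescale so that $\Gamma=\Z+\Z\theta$ with $\theta>0$. Take three circles with periods $a=2$, $b=\theta$ and an odd integer $c>a+b$. The cycles without $c$-edges span a line of $V$. This line contains the commutator of the first two circles, whose gap is $-(a+b)$.

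Only $c$-edges join the two cosets of $\Z a+\Z b$. So any other cycle contains two distinct $c$-edges and has gap smaller than $-c$. Thus $\dim W_{-c}=1$.

The points of one coset which lie in a half-open interval of length $a+b$ form a single orbit of a rotation whose steps are $+a$ or $-b$. They are therefore connected by edges within that interval. For small positive $g\in\Z a+\Z b$, the $c$-edges starting at $0$ and at $g$ can thus be completed to a cycle in $f^{-1}([0,c+g])$. So $\dim W_{(-c)-}=2$. By Proposition \ref{Pdelta}, $\bd^\omega_1(-c)<\od^\omega_1(-c)$.

Let $k\ge3$. The trivial $\Lambda$-module $\kappa$ has projective dimension $k$. For a finite cell complex with period group $\Gamma$, the exact sequence $0\to Z_1\to C_1\to C_0\to\kappa\to0$ of cellular chains of $\tX$ shows that $Z_1$ is not free. For a wedge of $k$ circles $H=Z_1$, and Proposition \ref{Pfree} applies.

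On a closed orientable surface use the standard cell structure. The coefficients of the boundary of the 2-cell generate the augmentation ideal, so they have no common factor. Hence $H_1(\tX)=Z_1/\partial C_2$ is torsion free and equals $H$. If it were free, $Z_1\simeq H\oplus\Lambda$ would be free. Again Proposition \ref{Pfree} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, Item 3]
The cycle equation gives
\[
u=\max_{i\ge2}(\deg p_i+a_i),\qquad l=\min_{i\ge2}\ord p_i.
\]
Suppose $a_1<a_i$ for $i\ge2$. Replace $p_1$ by $p_1+\sum_{i\ge2}T^{a_i-a_1}p_i$ and keep the other $p_i$. This is an isomorphism onto the cycles for the periods $(a_1,a_2-a_1,\dots,a_n-a_1)$, and it increases every gap by $a_1$.

Take $n=m+1$. Let $\zeta\in(0,1)$ satisfy $\zeta+\dots+\zeta^n=1$, and put $a_i=1+\zeta+\dots+\zeta^{i-1}$. The new periods are $\zeta(a_n,a_1,\dots,a_{n-1})$. So the points $t_1\ge\dots\ge t_m$ of $\od^\omega_1$ satisfy $t_j+1=\zeta t_j$, and
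\[
t_j=-\frac1{1-\zeta}=-\frac{a_1+\dots+a_n}{m}\qquad\text{for all }j.
\]
The number $\zeta$ has degree $n$ over $\Q$ \cite{Br}, so the $a_i$ form a basis of $\Gamma$. Hence $t_j$ has order $m$ modulo $\Gamma$.
\end{proof}

\subsection{Dimers with holes}

For a finite set $U\subset\Z^2$, let $\partial U$ be the set of lattice edges with exactly one end in $U$. For a function $c$ on $\Z^2$ put
\[
\|c\|_*=\sup_{U\ne\emptyset}\frac1{|\partial U|}\Big|\sum_{n\in U}c(n)\Big|.
\]
Let $\mu_\rho$ be the uniform probability measure on $\{0,\dots,\rho-1\}^2$.

Color the square lattice like a chessboard. Give weight $1$ to the horizontal edges and weight $(-1)^i$ to the vertical edges of column $i$. Let $\mathcal K$ be the resulting operator from functions on black vertices to functions on white vertices. The \emph{block} $n\in\Z^2$ is the set $2n+\{0,1\}^2$.

Given $E_b,E_w\subset\Z^2$, delete both black vertices of each block in $E_b$ and both white vertices of each block in $E_w$.

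\begin{proposition}\label{Pdimer}
Let $\operatorname{char}\kappa=0$ and $\rho\ge2$. Suppose that distinct points of $E_b\cup E_w$ are at distance at least $10\rho$ in the sup norm, and that $c=1_{E_w}-1_{E_b}$ satisfies $\|c*\mu_\rho\|_*\le1/24$. Let $\varphi$ be a finitely supported $\kappa$-valued function on the surviving black vertices. If $\mathcal K\varphi$ vanishes on the surviving white vertices, then $\varphi=0$.
\end{proposition}

\begin{proof}
\emph{The surviving graph has a perfect matching.} It is locally finite, so it suffices to check Hall's condition for finite sets of either color. By symmetry consider a set $A$ of black vertices, and let $N(A)$ be its set of neighbors in the full lattice. Enlarge $A$ by all black vertices whose four neighbors lie in $N(A)$; this does not change $N(A)$. Put $U=A\cup N(A)$. Counting edges gives $|\partial U|=4|N(A)|-4|A|$. So it is enough to show that
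\[
\Psi:=\#\{\text{deleted white vertices in }U\}-\#\{\text{deleted black vertices in }U\}\le\tfrac14|\partial U|.
\]

Every component of $U$ contains a black vertex with its four neighbors. Every component of the complement contains a white vertex with its four neighbors, thanks to the enlargement. The edges dual to $\partial U$ split into simple closed curves. Each curve encloses such a component, so it has length at least $12$.

Put $U'=\{n:2n\in U\}$, so that $|\partial U'|\le|\partial U|$. Compare $\Psi$ with
\[
\Psi'=2\sum_{n\in U'}(c*\mu_\rho)(n)=2\sum_nc(n)\,\mu_\rho(U'-n)\le\tfrac1{12}|\partial U|.
\]
Let $n\in E_b\cup E_w$. If the square $2n+\{0,\dots,2\rho-1\}^2$ lies in $U$ or in its complement, block $n$ contributes equally to $\Psi$ and $\Psi'$. Otherwise its two contributions differ by at most $2$, and at least $12$ edges of $\partial U$ lie within distance $12$ of this square. These neighborhoods are disjoint for distinct $n$. Hence $\Psi\le\Psi'+\frac2{12}|\partial U|\le\frac14|\partial U|$.

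\emph{There is no cancellation.} Let $M$ be a perfect matching and suppose $\varphi\ne0$. Consider the square submatrix of $\mathcal K$ whose columns are the support of $\varphi$ and whose rows are their partners under $M$. The nonzero terms of its determinant correspond to matchings which differ from $M$ along disjoint cycles.

Let such a cycle have length $2j$ and enclose $v$ lattice vertices. It changes the sign of the permutation by $(-1)^{j-1}$. It changes the product of the weights by $(-1)^{\text{area}}$, which is $(-1)^{v+j-1}$ by Pick's formula. So it multiplies the term by $(-1)^v$.

The surviving vertices inside the cycle are paired by $M$. The deleted vertices come in pairs joined by the diagonal of a face, which the cycle does not meet. Thus $v$ is even, and all the terms are equal. The determinant is a nonzero integer, which contradicts the hypothesis on $\mathcal K\varphi$.
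\end{proof}

From now on $\theta=(\theta_1,\theta_2)$, with $1,\theta_1,\theta_2$ rationally independent. For $0\le\lambda<1$ put
\[
E(\lambda,s)=\{n\in\Z^2:\{s+n\cdot\theta\}<\lambda\},\qquad
N_\rho(\lambda)=\sup_s\big\|(1_{E(\lambda,s)}-\lambda)*\mu_\rho\big\|_*.
\]
The next statement is proved in the Appendix.

\begin{proposition}\label{Pdisc}
There is an absolute constant $C$ such that, for every integer $\rho\ge1$, every interval $(0,\epsilon)$ contains uncountably many $\lambda$ with $N_\rho(\lambda)\le C/\rho$. Under the Diophantine hypothesis of Theorem \ref{T3}, Item 2, this bound holds for all sufficiently small $\lambda$.
\end{proposition}

\subsection{Derivation of Theorems \ref{T2} and \ref{T3}, Item 2}

Put $\Gamma_0=\Z+\Z\theta_1+\Z\theta_2\subset\Gamma$. Fix $\rho\ge2$ with $C/\rho\le1/48$. Call a pair $(\lambda,y)$ \emph{good} if $\lambda>0$, $N_\rho(\lambda)\le1/48$, and $\lambda+|y|<\|n\cdot\theta\|$ whenever $0<|n|_\infty<10\rho$. For a good pair and any $s$, Proposition \ref{Pdimer} applies to $E_b=E(\lambda,s)$ and $E_w=E(\lambda,s-y)$.

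\medskip\noindent\textbf{The matrix.}
The operator $\mathcal K$ commutes with translations of blocks, so it is a $2\times2$ matrix of Laurent polynomials in two variables over $\Z$. Fix an integer $J\ge3+|\theta_1|+|\theta_2|$ and put
\[
\Phi=\mathcal K(T^{\theta_1},T^{\theta_2})\sum_{|j|\le J}T^j.
\]

\begin{obs}\label{Otoep}
Let $(\lambda,y)$ be good and $x\in\R$. Suppose that all exponents of $p\in\Lambda^2$ lie in $x+(\lambda,1)$, and that no exponent of $\Phi p$ lies in $x+y+[\lambda,1]$. Then $p=0$.
\end{obs}

\begin{proof}
Treating each coset of $\Gamma_0$ separately, we may assume that the exponents of $p$ lie in $\Gamma_0$. Each position $n\in\Z^2$ occurs for at most one exponent, and only if $n\notin E(\lambda,-x)$. So the coefficients of $p$ define a function $\varphi$ on the surviving black vertices.

If $n\notin E(\lambda,-x-y)$, there is $g\in x+y+[\lambda,1)$ with position $n$. By the choice of $J$, the coefficient of $T^g$ in $\Phi p$ is the value of $\mathcal K\varphi$ on block $n$. This coefficient is zero, so $\varphi=0$ by Proposition \ref{Pdimer}.
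\end{proof}

\noindent\textbf{The complex.}
Start with a wedge of $k$ circles whose periods form a basis of $\Gamma$ and of two circles $c_1,c_2$ of period zero. Attach six discs $P_j,Q^-_j,Q^+_j$, $j=1,2$, along products of conjugates of the $c_i^{\pm1}$. Choose these products and lifts of the cells so that
\[
\partial P_j=\sum_i\Phi_{ij}c_i,\qquad\partial Q^\pm_j=-c_j.
\]
Triangulate finely, and mark two interior vertices in each lifted disc, its top and its bottom. Identify, $\Gamma$-equivariantly, the tops of $P_1$ and $P_2$, and also their bottoms. Do the same for $Q^-_1,Q^-_2$ and for $Q^+_1,Q^+_2$.

The result is the $\Gamma$-covering $\tX$ of a finite 2-complex $X$, associated with a class $\xi$ whose period group is $\Gamma$. The identifications do not affect 2-cycles, so
\[
H=H_2(\tX)=\{(p,q^-,q^+)\in(\Lambda^2)^3:\Phi p=q^-+q^+\}.
\]
For a simplicial lift $f$, let $u_P,u_-,u_+$ be its values at the three tops and $l_P,l_-,l_+$ its values at the three bottoms. Define $\mathcal O$ as the open set of those $f$ for which the tops and bottoms are the strict maxima and minima on the closed discs, and
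\begin{equation}\label{side}
u_+<u_P-\deg\Phi,\qquad l_->l_P-\ord\Phi.
\end{equation}
Here $\deg$ and $\ord$ of a matrix or vector refer to all its entries. Since $\dim X=2$, a class lies in $\I_a$ exactly when its cycle is supported in $\tX_a$, and similarly for $\I^b$. So for $f\in\mathcal O$,
\begin{align*}
u&=\max(\deg p+u_P,\ \deg q^-+u_-,\ \deg q^++u_+),\\
l&=\min(\ord p+l_P,\ \ord q^-+l_-,\ \ord q^++l_+).
\end{align*}
Define $\lambda$, $y$ and $t_0$ by
\[
l_P-l_+=1-\lambda+y,\qquad u_--u_P=1-\lambda-y,\qquad
\boxed{t_0=\tfrac12(l_P+l_+-u_P-u_-).}
\]
We use $\lambda,y$ as coordinates on $\mathcal O$ in place of $l_+,u_-$. The set $\mathcal O$ contains points with $\lambda=y=0$: take the tops very high and the bottoms very low.

\medskip\noindent\textbf{The largest point of the configuration.}
We claim that $t_0$ is the supremum of the gaps whenever $(\lambda,y)$ is good. For $a,t\in\R$ consider the intervals
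\[
I=(a+t-l_P,\ a-u_P),\qquad I'=[a-u_-,\ a+t-l_+].
\]
For $t=t_0$ both have length $1-\lambda$, and $I'$ is the closure of $I+y$.

Suppose that a nonzero vector has gap larger than $t_0$. Take $t=t_0$ and choose $a$ with $u<a$ and $l>a+t_0$. Then the exponents of $p$ lie in $I$, those of $q^-$ lie below $I'$, and those of $q^+$ lie above $I'$. Observation \ref{Otoep} gives $p=0$. Then $q^-=q^+=0$, a contradiction.

If $t$ is slightly smaller than $t_0$, then $I$ is longer than $I'$. Consider the $p$ with exponents in $\Gamma_0\cap I$ and positions in a square of side $N$. By equidistribution they form a space of dimension $2|I|N^2+o(N^2)$. Requiring $\Phi p$ to have no exponent in $I'$ imposes at most $2|I'|N^2+o(N^2)$ conditions. So there is a nonzero solution. Let $q^-$ and $q^+$ be the parts of $\Phi p$ below and above $I'$. By \eqref{side}, this vector has $u\le a$ and $l\ge a+t$. The claim follows, and so $t_0\in\supp\od^\omega_2$.

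\medskip\noindent\textbf{Conclusion.}
Critical values are values of $f$ at vertices. Choose one lift of each vertex of $X$, and suppose that the values of $f$ at these lifts are linearly independent over $\Q$ modulo $\Q\Gamma$. Then $t_0\notin CR(\omega)+\Q\Gamma$, because the coefficients in $t_0$ are $\pm\frac12$.

This independence is equivalent to that of $\lambda$, $y$ and the remaining coordinates. By Proposition \ref{Pdisc}, uncountably many small $\lambda$ give good pairs for all small $y$, while the other coordinates range over intervals. So the coordinates can be chosen independent, one after the other. This proves Theorem \ref{T2}, Item 2.

Under the Diophantine hypothesis, all sufficiently small $\lambda>0$ and $y$ form good pairs. They define a nonempty open subset of $\mathcal O$, in which the independence holds almost everywhere. This proves Theorem \ref{T3}, Item 2. \qed

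\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{Pdisc}.}
The letter $C$ denotes absolute constants. For a probability measure $\nu$ on $\Z^2$ put $M(\nu)=\sum|n|_1\nu(n)$. A unit shift changes $1_U$ by at most $|\partial U|$ in the $\ell^1$-norm. Hence $\|1_U-1_U*\nu\|_1\le M(\nu)|\partial U|$, and for bounded $c$,
\begin{equation}\label{conv}
\|c*\nu\|_*\le\|c\|_*,\qquad\|c-c*\nu\|_*\le M(\nu)\|c\|_\infty.
\end{equation}

\emph{Step 1: small scales.} Let $R_1\ge\rho$ be an integer. Suppose that $E\subset\Z^2$ has at most $1+R/\rho$ points in each square of side $R\le R_1$. We show that $g=1_E*\mu_\rho$ satisfies
\begin{equation}\label{small}
\|g-g*\nu\|_*\le\frac C\rho\Big(1+\frac{M(\nu)}{R_1}\Big).
\end{equation}
The argument is a discrete form of the trace inequality for functions of bounded variation. The function $g\ge0$ has mass at most $2R/\rho$ on each square of side $R\le R_1$; for $R\le\rho$ use $g\le2/\rho^2$. We claim that for every finite set $Y$,
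\[
\sum_Yg\le\frac C\rho\Big(|\partial Y|+\frac{|Y|}{R_1}\Big).
\]
We may assume that $Y$ is connected. If $Y$ fits in a square of side $R_1$, the smallest square containing it has side at most $|\partial Y|$, and the claim holds. Otherwise tile the plane by squares $S$ of side $R_1$. If $S$ meets $Y$, then $Y$ meets at least $R_1/2$ rows, or at least $R_1/2$ columns, of the concentric square $3S$. Each of them lies in $Y$ or contains an edge of $\partial Y$. So $Y$ meets at most $C(|\partial Y|+|Y|/R_1)/R_1$ tiles, and the claim follows.

Integration over level sets gives $\sum g|\phi|\le(C/\rho)(\|\nabla\phi\|_1+\|\phi\|_1/R_1)$ for every summable $\phi$. Apply this to $\phi=1_U-1_U*\check\nu$, where $\check\nu(n)=\nu(-n)$. This yields \eqref{small}.

\emph{Step 2: large scales.} Fix a Schwartz function $h\ge0$ on $\R^2$, of integral one, whose Fourier transform is supported in $(-1,1)^2$. For $0<\eta\le1/2$ put $\nu_\eta(n)=\eta^2h(\eta n)$. By Poisson summation this is a probability measure, and its Fourier transform vanishes at all $x$ with $\|x\|\ge\eta$. Also $M(\nu_\eta)\le C/\eta$.

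Let $Q(\eta)$ be the least $q\ge1$ with $\|q\theta\|<\eta$. The image of $\nu_\eta$ under $n\mapsto n\cdot\theta\in\R/\Z$ has vanishing Fourier coefficients for $0<|q|<Q(\eta)$. By the Erd\H os--Tur\'an inequality its discrepancy is at most $C/Q(\eta)$. Let $F$ be a function on $\R/\Z$ of mean zero and variation at most $2$, and put $c(n)=F(s+n\cdot\theta)$. Koksma's inequality (see \cite{KN} for both) gives
\begin{equation}\label{large}
\|c*\nu_\eta\|_\infty\le C/Q(\eta).
\end{equation}

\emph{Step 3: the Diophantine case.} The hypothesis gives $Q(2^{-j})\ge c'2^jj^{1+\epsilon}$ for some $c'>0$. Put $\nu_j'=\nu_{2^{-j}}$ and $c=1_{E(\lambda,s)}-\lambda$. The functions $c_j=c*\nu'_{j_0}*\dots*\nu'_j$ tend uniformly to zero by \eqref{large}. Hence, by \eqref{conv} and \eqref{large},
\[
\|c*\nu'_{j_0}\|_*\le\sum_{j\ge j_0}\|c_j-c_j*\nu'_{j+1}\|_*\le C\sum_{j\ge j_0}\frac{2^j}{Q(2^{-j})}.
\]
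Choose $j_0$ so that this is at most $1/\rho$ and $2^{j_0}\ge\rho$. For small $\lambda$, each square of side $R_1=2^{j_0}$ contains at most one point of $E(\lambda,s)$. Then \eqref{small} with $\nu=\nu'_{j_0}$ gives $N_\rho(\lambda)\le C/\rho$.

\emph{Step 4: for every $\theta$ and $\rho$ there are arbitrarily small $\lambda>0$ with $N_\rho(\lambda)\le C/\rho$.} Let $q$ be a large integer for which $\eta=\|q\theta\|$ is smaller than $\|j\theta\|$ for all $0<j<q$. Then $q'=Q(\eta)>q$. Let $v=q\theta-p$ and $v'=q'\theta-p'$ be the differences from the nearest integer vectors. Put $\lambda=|\det(v,v')|\le2\eta^2$. One has
\[
\det(v,v')\equiv\det(\theta,q'p-qp')\pmod1,\qquad q'p-qp'=qv'-q'v\ne0.
\]
So $\lambda\equiv n_*\cdot\theta$ modulo $1$, where $n_*\in\Z^2$ and $0<|n_*|_\infty\le2q'\eta$. In particular $\lambda>0$. Let $L$ be the least $|n|_\infty$ with $n\ne0$ and $\|n\cdot\theta\|\le\lambda$. Then $L\le2q'\eta$, and $L\to\infty$ as $q\to\infty$.

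Put $R_1=\lfloor1/(5\eta)\rfloor$. Suppose that a square of side $R\le R_1$ contains $P$ points of $E(\lambda,s)$. If they are collinear, then $P\le1+R/L$. Otherwise they are the vertices of a triangulation of their convex hull with at least $P/3$ triangles. One triangle has sides $n,n'$ with $1\le j:=|\det(n,n')|\le6R^2/P$. Since $\|n\cdot\theta\|$ and $\|n'\cdot\theta\|$ are at most $\lambda$, Cramer's rule gives $\|j\theta\|\le2R\lambda<\eta$. So $j\ge q'$, and
\[
P\le6R^2/q'\le3R/L.
\]
Therefore \eqref{small} applies when $q$ is large. For $c=1_{E(\lambda,s)}-\lambda$ it gives $\|c*\mu_\rho-c*\mu_\rho*\nu_\eta\|_*\le C/\rho$.

On the other hand $c(n)=c_0(n-n_*)-c_0(n)$, where $c_0(n)=\{s+n\cdot\theta\}-\frac12$. By \eqref{conv} and \eqref{large},
\[
\|c*\nu_\eta\|_*\le|n_*|_1\,\|c_0*\nu_\eta\|_\infty\le C|n_*|_1/q'\le C\eta.
\]
For $q$ large this is at most $1/\rho$, which completes the step.

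\emph{Step 5: uncountably many $\lambda$.} Cutting an arc in two shows that $N_\rho(\lambda+\lambda')\le N_\rho(\lambda)+N_\rho(\lambda')$. Moreover, \eqref{small} with $R_1=2\rho$ and $\nu=\mu_{2\rho}$ provides $\epsilon_\rho>0$ such that
\[
N_\rho(\lambda)\le N_{2\rho}(\lambda)+C/\rho\qquad\text{for }0\le\lambda<\epsilon_\rho.
\]
Put $\rho_j=2^j\rho$ for $j\ge0$. By Step 4, choose $\lambda_j>0$ with $N_{\rho_j}(\lambda_j)\le C/\rho_j$, with $\lambda_0$ as small as desired, and with $3\lambda_{j+1}<\min(\lambda_j,\epsilon_{\rho_j})$.

For a finite set $A$ of indices let $\tau_j=\sum_{i\in A,\,i\ge j}\lambda_i$. Then $\tau_{j+1}<\epsilon_{\rho_j}$, so
\[
N_{\rho_j}(\tau_j)\le C/\rho_j+N_{\rho_j}(\tau_{j+1})\le2C/\rho_j+N_{\rho_{j+1}}(\tau_{j+1}).
\]
Hence $N_\rho(\sum_{i\in A}\lambda_i)\le4C/\rho$. The same bound holds for infinite $A$, because the functions $1_{E(\lambda,s)}-\lambda$ converge pointwise along increasing sequences of $\lambda$. Distinct sets $A$ give distinct sums. \qed

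\begin{thebibliography}{99}
\bibitem{BJJP} V. Berth\'e, D. Jamet, T. Jolivet, X. Proven\c cal, \emph{Critical connectedness of thin arithmetical discrete planes}, arXiv:1312.7820.
\bibitem{Br} A. Brauer, \emph{On algebraic equations with all but one root in the interior of the unit circle}, Math. Nachr. 4 (1951).
\bibitem{B1} D. Burghelea, \emph{Alternative to Morse--Novikov theory for a closed 1-form. I}, Eur. J. Math. 6 (2020), 713--750; errata, ibid. 8 (2022); arXiv:1903.00240.
\bibitem{B3} D. Burghelea, \emph{Note on the algebraic topology of a pair $(X,\xi\in H^1(X;\R))$}, arXiv:2612.49362.
\bibitem{BH} D. Burghelea, S. Haller, \emph{Topology of angle valued maps, bar codes and Jordan blocks}, J. Appl. Comput. Topol. 1 (2017).
\bibitem{C} M. Ciucu, \emph{A random tiling model for two dimensional electrostatics}, Mem. Amer. Math. Soc. 178 (2005).
\bibitem{FKS} H. Furstenberg, H. Keynes, L. Shapiro, \emph{Prime flows in topological dynamics}, Israel J. Math. 14 (1973).
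\bibitem{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem{HKW} A. Haynes, M. Kelly, B. Weiss, \emph{Equivalence relations on separated nets arising from linear toral flows}, Proc. London Math. Soc. 109 (2014).
\bibitem{Ka} P. W. Kasteleyn, \emph{The statistics of dimers on a lattice I}, Physica 27 (1961).
\bibitem{Ke} H. Kesten, \emph{On a conjecture of Erd\H os and Sz\"usz related to uniform distribution mod 1}, Acta Arith. 12 (1966).
\bibitem{KN} L. Kuipers, H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.
\bibitem{L} M. Laczkovich, \emph{Uniformly spread discrete sets in $\R^d$}, J. London Math. Soc. 46 (1992).
\bibitem{MN} R. Meester, T. Nowicki, \emph{Infinite clusters and critical values in two-dimensional circle percolation}, Israel J. Math. 68 (1989).
\bibitem{O} I. Oren, \emph{Admissible functions with multiple discontinuities}, Israel J. Math. 42 (1982).
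\bibitem{U} M. Usher, \emph{Abstract interlevel persistence for Morse--Novikov and Floer theory}, arXiv:2302.14342.
\bibitem{UZ} M. Usher, J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. 20 (2016).
\end{thebibliography}
\end{document}
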